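# Detection threshold, optimal alignment and near-parametric estimation for correlated uniform attachment trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two uniform attachment trees grow together, making the same attachment choice with probability $\alpha$ at each step, and are observed without labels. We prove that the correlation can be detected reliably if and only if $\alpha\log n\to\infty$. For $\alpha$ bounded away from zero, we estimate $\alpha$ with error $n^{-1/2}\operatorname{polylog}(n)$. For fixed $\alpha\in(0,1)$, the largest achievable expected number of correctly matched vertices is $\Theta(n(\log n)^{1-1/\alpha})$. All our algorithms run in polynomial time.

## 1. Introduction

The following model is due to Bäumler, Rácz, Ross and Sridhar [1]. Two trees $T^1,T^2$ on $[n]=\{1,\dots,n\}$ are built in independent steps. Step $j\ge2$ gives vertex $j$ parents $p_1(j),p_2(j)\in[j-1]$. With probability $\alpha$ the step is *aligned*: one uniform parent is used in both trees. Otherwise the parents are independent and uniform.

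We observe $\sigma_1T^1$ and $\sigma_2T^2$, where $\sigma_1,\sigma_2$ are independent uniform relabelings. Let $\mathbf P_\alpha$ be the law of the observation. An *alignment* is a bijection between the observed vertex sets. It matches $v$ correctly if it sends $\sigma_1(v)$ to $\sigma_2(v)$.

**Previous results.** The best results known to us are those of [1]: $\mathrm{TV}(\mathbf P_\alpha,\mathbf P_0)\to1$ for fixed $\alpha>0$, and $\alpha$ can be estimated consistently. No rate is proved, and the authors note that their method could give at best $1/\operatorname{polylog}(n)$. Their first open problem asks for the rate of estimation, and how fast $\alpha_n$ may approach $\alpha$ while remaining distinguishable from it. On alignment, they show that the $K$ most central vertices of the two trees have many vertices in common, for large fixed $K$.

**New results.**

**Theorem 1 (detection).** For every sequence $\alpha_n\in[0,1]$,
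$$\mathrm{TV}(\mathbf P_{\alpha_n},\mathbf P_0)\to1\iff\alpha_n\log n\to\infty,$$
$$\mathrm{TV}(\mathbf P_{\alpha_n},\mathbf P_0)\to0\iff\alpha_n\log n\to0.$$

**Theorem 2 (estimation).** For each $\alpha_0\in(0,1]$ there is a polynomial-time estimator such that, uniformly over $\alpha\in[\alpha_0,1]$,
$$\hat\alpha-\alpha=O_{\mathbb P}\big(n^{-1/2}(\log n)^{3/\alpha_0}\big).$$

The exponent $1/2$ is optimal. If $\alpha\in(0,1)$ and $\alpha_n-\alpha=o(n^{-1/2})$, even the coins deciding which steps are aligned do not distinguish $\alpha_n$ from $\alpha$. So the separation rate asked for in [1] is exactly $1/\log n$ at $\alpha=0$, and is $n^{-1/2}$ up to logarithmic factors at every $\alpha\in(0,1)$. We do not determine the optimal logarithmic factor.

**Theorem 3 (alignment).** Fix $\alpha\in(0,1)$ and put $h=n(\log n)^{-1/\alpha}$.

(a) For every estimator and every $M\le n$, the expected number of correctly matched vertices in $[M]$ is at most $C_\alpha M^\alpha h^{1-\alpha}$. In particular, the expected total is at most $C_\alpha n(\log n)^{1-1/\alpha}$.

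(b) A polynomial-time algorithm correctly matches at least $c_\alpha n(\log n)^{1-1/\alpha}$ vertices in expectation.

(c) For every $\varepsilon>0$ there are $c>0$ and a polynomial-time algorithm that outputs a set of pairs, all of which are correct with probability $1-o(1)$. For large $n$, these pairs cover in expectation at least a $1-\varepsilon$ fraction of the $ch$ oldest vertices.

Thus a vertex born well before time $h$ can typically be identified, and one born well after it typically cannot. This holds at every fixed positive correlation. In contrast, tree-based methods for sparse Erdős–Rényi graphs meet a threshold given by Otter's constant [5, 6].

**Methods and credit.** We take from [1] the idea of counting a vertex's branches at many size scales. Our recursive score is a size-penalized relative of the matching weight in [2]. Requiring several matching branches to exclude false matches follows [2, 3]. Theorem 3(a) adapts the idea in [4] of permuting small components of the intersection graph.

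The lower bound in Theorem 1 starts from an orthogonal expansion, as in [5, 6]. For Erdős–Rényi graphs, that expansion is evaluated using exchangeability of the vertices, which growing trees lack. We replace exchangeability by a relabeling of marked vertices and a sign-reversing involution.

Logarithms are natural unless indicated, and "whp" means with probability $1-o(1)$.

## 2. Preliminaries

A tree on $[n]$ is *increasing* if labels increase away from the root $1$. A uniform attachment (UA) tree is a uniform increasing tree. The *fringe subtree* $T_v$ consists of $v$ and its descendants. The *branches* of a rooted tree are the fringe subtrees at the children of its root. We use three standard facts.

**(F1)** The size $|T_v\cap[j]|$ evolves as a Pólya urn. In particular, $|T_v\cap[j]|/j$ is a martingale for $j\ge v$, with $j$-th increment at most $1/j$ in absolute value. We have $\mathbb E|T_v|=n/v$ and $\mathbb E|T_v|^2\le2n^2/v^2$. For $v\ge2$,
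$$\mathbb P(|T_v|=s)=\binom{n-s-1}{v-2}\Big/\binom{n-1}{v-1}\le\frac{v-1}{n-1}.$$
Hence $\mathbb P(|T_v|\le y)\le yv/n$ for $y<n$, and $\mathbb E\#\{v:|T_v|\ge y\}\le3n/y$.

**(F2)** In a UA tree with $m$ vertices, the expected number of ordered tuples of distinct branches with sizes $s_1,\dots,s_r$ is $\prod 1/s_i$ if $\sum s_i<m$, and zero otherwise. Given their vertex sets, the branches are independent UA trees.

**(F3)** Let $m=o(n)$. By (F2), whp no branch of $T$ has at least $n-m$ vertices. On that event, the fringe subtrees of size at most $m$ are exactly the components of size at most $m$ obtained by deleting one edge. They are therefore observable, with their roots. Our algorithms use only such subtrees.

### Yule pairs

Start a branching process with one *shared* individual. Each shared individual has shared children at rate $\alpha$, and children of each of the types 1 and 2 at rate $1-\alpha$. Each type-$i$ individual has type-$i$ children at rate 1. At time $t$, let $\tau^i$ be the tree of shared and type-$i$ individuals. We call $(\tau^1,\tau^2)$, with its shared individuals identified, a *Yule pair of age $t$*.

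Each $\tau^i$ is a Yule tree. Its size is geometric with mean $e^t$, and given its size it is a UA tree. Given the shared genealogy and its birth times, $\tau^1$ and $\tau^2$ are i.i.d.

**Lemma 4.** Fix $N\le n$ and $U\subseteq[N]$. For $u\in U$, let $\tau_u^i$ consist of $u$ and those branches of $T_u^i$ whose roots exceed $N$. The pairs $(\tau^1_u,\tau^2_u)_{u\in U}$ are independent of the first $N$ steps. Their joint law is within total variation $O(|U|^2n/N^2)$ of that of independent Yule pairs of age $\log(n/N)$.

*Proof.* Couple step $j+1$ with a time interval of length $\log(1+1/j)$. Suppose the constructions agree so far and have $s$ individuals, represented by distinct vertices.

In both constructions, each of the at most $3s$ possible single births has probability $(\text{its rate})/j+O(s/j^2)$. The other nontrivial outcomes are multiple births in the branching process, and a non-aligned step with both parents among the $s$ vertices. Each has probability $O(s^2/j^2)$, and we count both as failures. So the coupling fails at this step with probability $O(s^2/j^2)$. In the branching process, $\mathbb Es^2=O(|U|^2j^2/N^2)$. Sum over $N\le j<n$. ∎

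Taking $U=\{N\}$ describes the fringe pair $(T^1_N,T^2_N)$.

### Branch counts

For $0\le b<L$, let $D_b(\tau)$ count the branches of $\tau$ with size in $[2^b,2^{b+1})$. Put $\mu_b=\sum_{2^b\le s<2^{b+1}}1/s\le1$.

In a Yule pair, the children of the root, marked by their ages, types and descendants, form a Poisson process. Extend the range of ages from $(0,t)$ to $(0,\infty)$, and let $\mathcal D_\alpha$ be the law of the resulting counts $(D^1_b,D^2_b)_{b<L}$. Each count is Poisson with mean $\mu_b$, since $\int_0^\infty e^{-z}(1-e^{-z})^{s-1}dz=1/s$. The extension changes the counts with probability at most
$$2\int_t^\infty 2^Le^{-z}\,dz=2^{L+1}e^{-t}.\tag{1}$$

**Lemma 5.** Let $(D^1(u),D^2(u))$, $u\ge1$, be independent with law $\mathcal D_\alpha$. For each $i=1,2$, let $(U_a^i)_{a\in\mathcal A}$ be a finite family of disjoint finite sets. Omitting terms with an empty set, define
$$H=\sum_{a\in\mathcal A}\sum_{b<L}\ \prod_{i=1}^2\frac{\sum_{u\in U^i_a}(D^i_b(u)-\mu_b)}{|U^i_a|^{1/2}},\qquad \rho=\sum_{a\in\mathcal A}\frac{|U_a^1\cap U_a^2|}{(|U_a^1||U_a^2|)^{1/2}}.$$
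With $\gamma=1/200$,
$$\gamma\alpha L\rho\le\mathbb EH\le\alpha L\rho,\qquad\operatorname{Var}H\le3L|\mathcal A|.$$

*Proof.* The covariance of $D_b^1$ and $D_b^2$ is the expected number of shared children counted by both, so it is at most $\alpha$. By the conditional i.i.d. property and Jensen's inequality, it is at least $\alpha\int_0^\infty f(z)^2dz$, where
$$f(z)=(1-e^{-z})^{2^b-1}\big(1-(1-e^{-z})^{2^b}\big).$$
We have $f(z)\ge1/10$ when $2^{b+1}\le e^z\le2^{b+2}$. This proves the bounds on the mean.

Write $H=\sum_qc_qX_qY_q$, where $q=(a,b)$ and $c_q=(|U_a^1||U_a^2|)^{-1/2}$. Here $X_q,Y_q$ are centered counts of sets $E_q,F_q$ in one Poisson process, of intensity $\nu$ say. The $E_q$ are disjoint, as are the $F_q$. With $m_{qq'}=\nu(E_q\cap F_{q'})$, the fourth-moment formula gives
$$\operatorname{Cov}(X_qY_q,X_{q'}Y_{q'})=\mathbf 1_{q=q'}\big(m_{qq}+\nu(E_q)\nu(F_q)\big)+m_{qq'}m_{q'q}.$$
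Use $2c_qc_{q'}\le c_q^2+c_{q'}^2$ and $\sum_{q'}m_{qq'}m_{q'q}\le\nu(E_q)\nu(F_q)$ to obtain
$$\operatorname{Var}H\le\sum_qc_q^2\big(m_{qq}+2\nu(E_q)\nu(F_q)\big)\le3L|\mathcal A|.\qquad∎$$

## 3. A test at the scale $1/\log n$

Fix an integer $Q\ge72$. Put $M=\lceil n^{0.03}\rceil$, $N=\lceil n^{0.9}\rceil$ and $L=\lfloor0.01\log_2n\rfloor$. Let $\mathcal A$ be the set of integers $a$ with $n^{0.002}\le Q^{2a}\le n^{0.009}$, and set
$$U_a^i=\{v:\ Q^{-2a-1}\le|T^i_v|/n<Q^{-2a+1}\}.$$
Our statistic is $H$, computed from these sets and from $D_b^i(u)=D_b(T_u^i)$. It is observable whp by (F3).

The following hold whp, uniformly in $\alpha$, by (F1).

1. All $U_a^i$ lie in $[M]$. Indeed, $\sum_{v>M}\mathbb P(|T_v|\ge n^{0.99})\le2n^{0.02}/M$.
2. The sets $U_a^i\cap[M]$ are unchanged if $|T_v^i|/n$ is replaced by $|T_v^i\cap[N]|/N$. The two ratios differ by more than $n^{-0.3}$ for some $v\le M$ with probability $O(Mn^{0.6}/N)$. Some such ratio $|T_v^i|/n$ is within $n^{-0.3}$ of an endpoint with probability $O(M^2n^{-0.3}\log n)$.
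3. No $u\le M$ has a child $v\le N$ with $|T_v^i|<2^L$. The expected number of such children is $O(MN2^L/n)$.

By Lemma 4 and (1), $H$ is therefore within total variation $o(1)$ of a variable $\tilde H$ that, given the first $N$ steps, has exactly the form in Lemma 5.

To bound $\rho$, fix $a$ and put $x=Q^{2a}$. Each $v\in(x,2x]$ lies outside $U_a^i$ with probability at most $3/Q$, and $\mathbb E|U_a^i|\le3Qx$. By Markov's inequality, with probability at least $1-18/Q$,
$$|U_a^1\cap U_a^2|\ge x/2\quad\text{and}\quad|U_a^1|,|U_a^2|\le Q^2x.$$
A second application gives $\rho\ge|\mathcal A|/(4Q^2)$ with probability at least $1-36/Q$.

Let $\omega=\alpha_n\log n$. The conditional variance of $\tilde H/\log n$ is $O(1)$. Its conditional mean is zero under $\mathbf P_0$. Under $\mathbf P_{\alpha_n}$ that mean lies in $[0,C\omega]$, and is at least $c_Q\omega$ with probability at least $1-36/Q-o(1)$.

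If $\omega\to\infty$, comparing $H/\log n$ with $\sqrt\omega$ shows that $\liminf\mathrm{TV}\ge1-36/Q$. As $Q$ is arbitrary, $\mathrm{TV}\to1$.

If $\omega$ tends to a positive finite limit, the two laws of $\tilde H/\log n$ have bounded second moments and separated means. By Cauchy–Schwarz, $\liminf\mathrm{TV}>0$.

## 4. The lower bound for detection

Put $B=1+\lfloor\log_2n\rfloor$.

**Proposition 6.** For an absolute constant $C$,
$$\chi^2(\mathbf P_\alpha\,\|\,\mathbf P_0)\le\sum_{k\ge1}\frac{\big(C\alpha^2B(B+k)\big)^k}{k!}.$$
This holds even if all labels of $T^1$ are revealed.

Since $(B+k)^k\le2^k(B^k+e^kk!)$, the sum is at most
$$e^{2C\alpha^2B^2}-1+\sum_{k\ge1}(2eC\alpha^2B)^k.$$
This tends to zero if $\alpha_n\log n\to0$, and is bounded for large $n$ if $\alpha_n\log n$ is bounded. Bounded $\chi^2$ keeps total variation away from 1. Together with Section 3, applied along subsequences, this proves Theorem 1.

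We prove the proposition in five steps.

### Step 1: expansion

Identify an increasing tree with its parent map $p$, and give the set of these $(n-1)!$ maps the uniform measure. Let $\Pi$ be conditional expectation given the unlabeled tree.

The likelihood ratio of the labeled pair is $\prod_j(1+\alpha\kappa_j(p_1(j),p_2(j)))$, where
$$\kappa_j(x,y)=(j-1)\mathbf 1_{x=y}-1=\frac12\sum_{\substack{a,b<j\\ a\ne b}}(\mathbf 1_{x=a}-\mathbf 1_{x=b})(\mathbf 1_{y=a}-\mathbf 1_{y=b}).$$
For uniform $x$, we have $\mathbb E\kappa_j(x,y)=0$ and $\mathbb E\kappa_j(x,y)\kappa_j(x,y')=\kappa_j(y,y')$. So, when $T^1$ is labeled and $T^2$ is not,
$$1+\chi^2=\mathbb E\prod_j\big(1+\alpha^2\kappa_j(p'(j),p''(j))\big),$$
where $p',p''$ are conditionally independent copies of $p_2$ given its unlabeled tree.

A *list* is a sequence $\mathbf z=((j_r,a_r,b_r))_{r\le k}$ of triples in $[n]$ with distinct $j_r$, with $a_r\ne b_r$, and with $a_r,b_r<j_r$. Let $V(\mathbf z)$ be the set of its entries, and put
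$$\psi_{\mathbf z}(p)=\prod_{r\le k}\big(\mathbf 1_{p(j_r)=a_r}-\mathbf 1_{p(j_r)=b_r}\big).$$
Expanding the product gives
$$\chi^2=\sum_{k\ge1}\frac{\alpha^{2k}}{2^kk!}\Sigma_k,\qquad\Sigma_k=\sum_{\mathbf z}\|\Pi\psi_{\mathbf z}\|_2^2.$$
It suffices to prove $\Sigma_k\le(CB(B+k))^k$.

### Step 2: moving the marked vertices

Divide $[n]$ into the $B$ *bins* $[2^l,2^{l+1})\cap[n]$. Write $w(v)=2^l$ for $v$ in bin $l$.

A *marked tree* is a pair $(p,\mathbf x)$ in which $p$ is increasing, $\mathbf x$ is a list, and $\psi_{\mathbf x}(p)\ne0$. Call two marked trees equivalent if one is carried to the other by a permutation that preserves each bin and the relative order of the vertices outside $V(\mathbf x)$. Such a permutation is determined by the image of $\mathbf x$, so distinct members of a class have distinct lists.

Let $|[p,\mathbf x]|$ be the size of the class of $(p,\mathbf x)$. Set $q_p(\mathbf x,\mathbf z)=1/|[p,\mathbf x]|$ if the class has a member with list $\mathbf z$, and set it to zero otherwise. Define
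$$g_{\mathbf z}(p)=\sum_{\mathbf x:\,\psi_{\mathbf x}(p)\ne0}\psi_{\mathbf x}(p)\,q_p(\mathbf x,\mathbf z).$$

Let $f$ be a function of the unlabeled tree. Then $f(p)\psi_{\mathbf x}(p)$ is constant on classes. Both $\sum_pf(p)g_{\mathbf z}(p)$ and $\sum_pf(p)\psi_{\mathbf z}(p)$ equal the sum of this constant over the classes having a member with list $\mathbf z$. Hence $\Pi g_{\mathbf z}=\Pi\psi_{\mathbf z}$, and
$$\Sigma_k\le\sum_{\mathbf z}\|g_{\mathbf z}\|_2^2=\sum_{\mathbf x,\mathbf y,\mathbf z}\mathbb E\big[\psi_{\mathbf x}(p)\psi_{\mathbf y}(p)\,q_p(\mathbf x,\mathbf z)\,q_p(\mathbf y,\mathbf z)\big].\tag{2}$$

### Step 3: cancellation

Suppose a triple $(j,a,b)$ of $\mathbf y$ is disjoint from $V(\mathbf x)$. Switching $p(j)$ between $a$ and $b$ reverses the sign of $\psi_{\mathbf y}$ and preserves $\psi_{\mathbf x}$.

The switch also preserves the set of allowed permutations for each list. Those for $\mathbf x$ keep the order of $j,a,b$. Those for $\mathbf y$ must put both $a$ and $b$ before $j$, because the image is a list. So both factors $q_p$ are unchanged, and the expectation in (2) is zero.

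Call a bin-preserving injection $\phi:V(\mathbf x)\to[n]$ a *companion* of $(p,\mathbf x)$ if, for every triple of $\mathbf x$,
$$p(\phi j_r)\in\{\phi a_r,\phi b_r\}\quad\text{and}\quad\{\phi j_r,\phi a_r,\phi b_r\}\cap V(\mathbf x)\ne\emptyset.\tag{3}$$
In each remaining term of (2), the integrand vanishes unless $\mathbf y=\phi\mathbf x$ for a companion $\phi$. Also,
$$\sum_{\mathbf z}q_p(\mathbf x,\mathbf z)q_p(\mathbf y,\mathbf z)\le1/|[p,\mathbf x]|.$$
The number of companions is constant on classes. Therefore
$$\Sigma_k\le\frac1{(n-1)!}\sum_{\text{classes}}\#\{\text{companions}\}.\tag{4}$$

### Step 4: counting classes

A list has $3k$ *slots*. Its *pattern* records which slots hold equal vertices, and the bin of each vertex.

Fix a pattern. Name each marked vertex by the set of slots it occupies, obtaining a set $W$. Name the unmarked vertices by their ranks, obtaining an ordered set $O$; their bins are determined by the pattern. A class with this pattern is specified by a parent map on $W\sqcup O$. A companion becomes a map $\phi:W\to W\sqcup O$.

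Fix $\phi$ as well. Put $J=\{j_1,\dots,j_k\}$ and $J^*=J\cup\phi(J)$. We claim that the number of classes with this pattern and companion is at most
$$C^k(n-1)!\prod_{v\in J^*}w(v)^{-1}.\tag{5}$$

First choose the parents of $W\cup J^*$. There are at most two choices for each $v\in J^*$, and at most $2w(v)$ for each $v\in W\setminus J^*$.

Assume these choices extend to a class. Let $\prec$ be the partial order generated by the order of the bins, the order of $O$, the relations $a_r,b_r\prec j_r$, and the relations $p(v)\prec v$ for $v\in W$. Build a linear extension $\lambda:W\sqcup O\to[n]$ by repeatedly removing a minimal element, taking one from $W$ whenever possible.

When $o\in O$ is removed, it is the only minimal element, so $o\prec v$ for every remaining $v$. In any class extending our choices, the parent of $o$ precedes $o$ in some linear extension of $\prec$. That parent must therefore have been removed already, and there are at most $\lambda(o)-1$ choices for it.

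Since $\prod_v\max(1,\lambda(v)-1)=(n-1)!$ and $\max(1,\lambda(v)-1)\ge w(v)/2$, the remaining parents can be chosen in at most
$$(n-1)!\prod_{v\in W\cup J^*}\frac2{w(v)}$$
ways. Multiplying the counts proves (5).

Let $R=\{r:\phi j_r\in J\}$. Set $e_r=1$ for $r\in R$ and $e_r=2$ otherwise. By (4) and (5),
$$\Sigma_k\le C^k\sum_{(\text{pattern},\,\phi)}\ \prod_{r\le k}w(j_r)^{-e_r},\tag{6}$$
where the sum is over pairs that occur for some class.

### Step 5: counting patterns and companions

We encode the pairs in (6). In each triple $r$, choose one slot, its *anchor*, whose vertex $c_r$ satisfies $\phi c_r\in W$. This is possible by (3).

For $r\in R$ we make a particular choice. If $\phi j_r=j_s$, the parent of $j_s$ lies in $\{\phi a_r,\phi b_r\}\cap\{a_s,b_s\}$. So we can take $c_r\in\{a_r,b_r\}$ with $\phi c_r\in\{a_s,b_s\}$. Call the slot of triple $s$ that holds $\phi c_r$ the *target* of $r$. Call the $j$-slot of $r$ *silent*.

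Slots that are neither anchors nor silent are *paid*. Triple $r$ has exactly $e_r$ paid slots.

The *home* of $v\in W$ is its $j$-slot if it has one, and its first slot otherwise. In each bin $l$, list the vertices of $W$ in order of their homes, followed by those of $O$. Give them the *addresses* $2^l,2^l+1,\dots$. The address of $v$ determines its bin and is less than $2w(v)$.

Record the following data.

1. For each slot: its kind, whether it is a home, and whether it is a target. For a target, record also whether the corresponding anchor is a home.
2. The bin of each $j_r$.
3. For each paid slot, holding $v$ say: the address of $\phi v$ if the slot is a home, and the address of $v$ otherwise.
4. For each anchor, a pointer to a slot. An anchor that is the home of $v$ points to the home of $\phi v$. The non-home anchors holding $v$ form a chain of pointers ending at the home of $v$. In this chain, the anchors of triples in $R$ appear in the order of their targets.
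5. For each cycle of pointers, the common bin of its vertices.

*The record determines the pattern and $\phi$.* The bin of a home is given by item 2 or 3, unless that home is an anchor. In that case follow pointers, which preserve bins, until reaching a home of known bin or a cycle. This gives all bins, and hence all addresses. Items 3 and 4 now identify the vertex in every non-home slot, so the pattern is known. They also give $\phi v$ for every $v$ whose home is not silent.

It remains to recover $\phi j_r$ for $r\in R$. Suppose $\phi v$ is known for $v=c_r$. Since $\phi$ is injective, the triples $r'\in R$ with $c_{r'}=v$ correspond bijectively to the targets holding $\phi v$. Item 1 and the order of the chain determine this bijection, and hence $\phi j_r$. The recursion terminates because $c_r<j_r$ in any list with this pattern.

*Counting records.* Items 1 and 2 have at most $C^kB^k$ possibilities. Given these, item 3 has at most $\prod_r(2w(j_r))^{e_r}$ possibilities, which cancels the weight in (6) up to $4^k$.

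For items 4 and 5, reveal the $k$ pointers one at a time. Cycles consist only of homes, on which the pointer map is injective. So at most one of the at most $3k$ choices for each pointer closes a cycle. These items therefore have at most $(3k+B)^k$ possibilities.

Thus $\Sigma_k\le(CB(B+k))^k$, proving Proposition 6 and Theorem 1. ∎

## 5. A score that amplifies correlation

Fix $\alpha_0>0$. Constants in Sections 5 and 6 may depend on $\alpha_0$, but not on $\alpha\in[\alpha_0,1]$.

Let $A\ge3$ be an integer, to be chosen in Lemma 8. Choose a constant $L$ with $4/(\gamma^2\alpha_0^2L)\le e^{-A}$. Put $K=2^{L+1}$ and $t_0=\log(16K)$. A pair of rooted trees *passes* if both have at least $K$ vertices and
$$\sum_{b<L}(D_b(\tau)-\mu_b)(D_b(\tau')-\mu_b)\ge\gamma\alpha_0L/2.$$

In a UA tree of size at least $K$, (F2) shows that the $D_b$ are uncorrelated, with mean and variance $\mu_b$. By Chebyshev's inequality, independent UA trees pass with probability at most $e^{-A}$.

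A Yule pair of age at least $t_0$ passes with probability at least $1/2$. Indeed, the size condition, (1), and Lemma 5 for a single vertex bound the failure probability by $1/8+1/16+3e^{-A}$.

Define the *score* recursively. Put $S(\tau,\tau')=0$ if either tree has fewer than $K$ vertices. Otherwise put
$$S(\tau,\tau')=\Big(\max\Big\{A\mathbf 1_{\rm pass},\ \max_{\mathcal M}\sum_{(\beta,\beta')\in\mathcal M}S(\beta,\beta')\Big\}-\operatorname{cost}(\tau,\tau')\Big)_+.$$
Here $\mathcal M$ ranges over partial matchings between the branches of $\tau$ and those of $\tau'$, and
$$\operatorname{cost}(\tau,\tau')=3+\big\lceil\log(|\tau||\tau'|/K^2)\big\rceil.$$
We set the cost to zero if either size is below $K$.

Unrolling the recursion gives an *optimal embedding*: pair the roots and, if $S>0$ and the outer maximum is attained by a matching, continue in the matched branches. Dynamic programming and maximum-weight bipartite matching compute all scores and embeddings in polynomial time.

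**Lemma 7.** For independent UA trees of sizes $m,m'\ge K$,
$$\mathbb E(e^S-1)\le\frac{K^2}{4mm'}.$$

*Proof.* Expanding the product over the best matching gives
$$e^S-1\le e^{-\operatorname{cost}}\Big(e^A\mathbf 1_{\rm pass}+\sum_{\mathcal M}\prod_{(\beta,\beta')\in\mathcal M}(e^{S(\beta,\beta')}-1)\Big).$$
By (F2) and induction on the sizes, the sum has expectation at most
$$\sum_{r\ge0}\frac1{r!}\Big(\sum_{s,s'\ge K}\frac1{ss'}\cdot\frac{K^2}{4ss'}\Big)^r\le e.$$
Finally, $e^{-3}(1+e)<1/4$. ∎

In a Yule pair, a *true pair* is a pair $(u,u)$ with $u$ shared.

**Lemma 8.** The constant $A$ can be chosen so that the following holds for all large $r$. With probability at least $1/4$, a Yule pair of age $t=t_0+r$ has $S\ge e^{\alpha r}$, and every optimal embedding contains at least $e^{\alpha r}/A$ true pairs.

*Proof. Rewards.* The number $N$ of shared individuals born by time $r-1$ is geometric with mean $e^{\alpha(r-1)}$. It is at least a quarter of its mean with probability at least $3/4$.

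Let $P$ count the shared children of these individuals that are born in $(r-1,r]$ and whose descendant pairs pass at time $t$. Given $N$, the variable $P$ dominates a Poisson variable of mean $\alpha N/2$. For large $r$, therefore,
$$\mathbb P\big(P\ge\alpha_0e^{\alpha r}/30\big)\ge1/2.$$

*Costs.* Let $G$ be the total cost of the descendant pairs of all shared individuals born by time $r$. Using the $P$ passing individuals and their ancestors in the recursion gives $S\ge AP-G$.

By Jensen's inequality, a Yule pair of age $t_0+s$ has expected cost at most $4+2\log(1+16e^s)\le10+2s$. Shared births at time $z$ have intensity $\alpha e^{\alpha z}$. Thus
$$\mathbb EG\le10+2r+\int_0^r\alpha e^{\alpha z}\big(10+2(r-z)\big)dz\le C_1e^{\alpha r},$$
where $C_1$ depends only on $\alpha_0$, and not on $A$.

*False pairs.* Let $Z$ be the sum of $S(\tau^1_y,\tau^2_{y'})$ over all distinct individuals $y\in\tau^1$, $y'\in\tau^2$ having the same shared parent. Unrolling an optimal embedding along its true pairs gives
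$$S\le A\cdot\#\{\text{true pairs}\}+Z.$$

Distinct children have independent descendants. In either tree, a shared individual of age $s$ has on average $(1-e^{-s})^m/m$ branches of size $m$. By the Poisson formula for sums over distinct points and Lemma 7, its expected contribution to $Z$ is at most
$$\frac14\Big(\sum_{m\ge K}\frac K{m^2}(1-e^{-s})^m\Big)^2\le\min(1,e^s/K)^2.$$
Consequently,
$$\mathbb EZ\le1+\int_0^t\alpha e^{\alpha(t-s)}\min(1,e^s/K)^2ds\le1+2(e^t/K)^\alpha\le33e^{\alpha r}.$$

By Markov's inequality, $G+Z\le4(C_1+33)e^{\alpha r}$ with probability at least $3/4$. Choose $A$ with $A\alpha_0/30\ge4(C_1+33)+1$. Then $S-Z\ge e^{\alpha r}$ with probability at least $1/4$, which gives both conclusions. ∎

## 6. Alignment and estimation algorithms

Call a pair of rooted trees *$(d,m)$-certified* if both have at most $m$ vertices and their branches admit a matching with $d$ pairs, each of score at least $3\log n$.

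**Lemma 9 (no false matches).** If $m$ is at most a fixed power of $\log n$, then whp every $(3,m)$-certified pair $(T^1_u,T^2_v)$ has $u=v$.

*Proof.* Condition on $T^1_y$ and $T^2_{y'}$ having given disjoint vertex sets $X$ and $Y$. This imposes a separate constraint on each step. For a non-root $j\in X$, the constraint is $p_1(j)\in X$ and $p_2(j)\notin Y$, which is symmetric in the earlier elements of $X$. The same holds for $Y$. So the two subtrees are conditionally independent UA trees.

By Lemma 7 and a union bound, whp no vertex-disjoint pair $(T^1_y,T^2_{y'})$ has score at least $3\log n$. By (F1), whp no vertex in $[1,n^{1/3}]$ has a fringe subtree of size at most $m$. Work on these two events.

Suppose $(T_u^1,T_v^2)$ is certified and $u<v$; the case $u>v$ is symmetric. Three different branches of $T^1_u$ must meet $T^2_v$. In each, take the smallest vertex $z$ of the intersection. Then
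$$z\in T^1_u\cap T^2_v,\qquad p_1(z)\notin T^2_v.$$
Call such a step $z$ a *collision*.

Expose the steps in order, stopping if either subtree exceeds $m$ vertices. A collision at $z=v$ has conditional probability at most $m/(v-1)$. A collision at $z>v$ requires a non-aligned step, and has conditional probability at most $m^2/(z-1)^2$. These bounds sum to at most $2m^2/(v-1)$. So three collisions have probability at most $(2m^2/(v-1))^3$. Summing over $u<v$ and $v>n^{1/3}$ gives $O(m^6n^{-1/3})$. ∎

Fix $\varepsilon\in(0,1/100]$. Choose $\Lambda$ with $\mathbb P(\mathrm{Poisson}(\alpha_0\Lambda/4)\le3)\le\varepsilon$, and set
$$t_1=t_0+\frac{\log(3\log n)}{\alpha_0},\qquad x=ne^{-t_1-\Lambda},\qquad m=\frac n{\varepsilon^2x}.$$
Thus $x\asymp n(\log n)^{-1/\alpha_0}$ and $m\asymp(\log n)^{1/\alpha_0}$.

Consider a Yule pair of age at least $t_1+\Lambda$. By Lemma 8, the number of shared children of the root whose descendant pairs have score at least $3\log n$ dominates $\mathrm{Poisson}(\alpha_0\Lambda/4)$. Combining this with Lemma 4 and Markov's inequality for the sizes gives, for large $n$,
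$$\mathbb P\big((T_v^1,T_v^2)\text{ is }(4,m)\text{-certified}\big)\ge1-4\varepsilon\qquad(\varepsilon x\le v\le x).\tag{7}$$

### Proof of Theorem 3(c)

Take $\alpha_0=\alpha$ and output the roots of all $(3,m)$-certified pairs. By Lemma 9, whp all are correct. By (7), they cover an expected fraction at least $1-5\varepsilon-o(1)$ of the $x$ oldest vertices. Rename $\varepsilon$. ∎

### Proof of Theorem 3(b)

Take $\alpha_0=\alpha$ and $\varepsilon=1/100$. Keep the $(3,m)$-certified pairs in which each subtree is maximal among the fringe subtrees of size at most $m$ in its tree. On the event of Lemma 9, the kept subtrees are disjoint within each tree. Take the union of their optimal embeddings and extend it arbitrarily to a bijection.

Let $v\in[x/2,x]$. By (7) and Lemmas 4 and 8, with probability at least $1/5$ the pair $(T_v^1,T_v^2)$ is certified and every optimal embedding has at least $3(\log n)/A$ true pairs. This event is independent of step $v$.

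With probability bounded below, step $v$ is aligned and has a parent $u\le n/(20m)=\varepsilon^2x/20$. Forcing $v$ to attach to $u$ can only enlarge $T_u^i$. So, given this step, (F1) bounds the probability of $|T_u^i|\le m$ by $1/20$ for each $i$.

Each $v\in[x/2,x]$ is therefore kept, and contributes $3(\log n)/A$ correct matches, with probability bounded below. The expected total is at least $cx\log n\asymp n(\log n)^{1-1/\alpha}$. ∎

### Proof of Theorem 2

We estimate $\alpha$ by the proportion of selected vertices whose two parents agree. To avoid selection bias, the rule selecting $v$ must not depend on $p_2(v)$.

Take $\varepsilon=1/100$. For $v\ge2$, write $u=p_1(v)$. Let $X_v$ indicate that both
$$(T_v^1,\,T_v^2)\quad\text{and}\quad(T_u^1\setminus T_v^1,\ T_u^2\setminus T_v^2)$$
are $(4,m)$-certified. Let $Y_v=\mathbf 1\{p_2(v)=u\}$, and define
$$\hat\alpha=\frac{\sum_vX_vY_v}{\sum_vX_v},$$
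with $0/0=0$.

*Computability.* Restoring $T_v^i$ adds or changes at most one branch at $u$. So if $X_v=1$, the full fringe pairs at $u$ and at $v$ are $(3,2m)$-certified. By Lemma 9, whp the observer can list all such pairs without error. From that list, the observer finds every $v$ with $X_v=1$ and evaluates $Y_v$.

*Bias.* The variable $X_v$ does not depend on $p_2(v)$. Given all other parent choices, $Y_v$ has mean $\alpha+(1-\alpha)/(v-1)$. Hence
$$0\le\mathbb E\sum_vX_v(Y_v-\alpha)\le1+\log n.$$

*Sample size.* Fix $v\in[x/2,x]$ and $u\in[x/4,x/2)$. For this fixed $u$, the two displayed pairs are independent of step $v$. The second equals $(T_u^1,T_u^2)$ except with probability at most $2/u$, since $\mathbb P(v\in T_u^i)=1/u$. By (7),
$$\mathbb P(X_v=1\mid p_1(v)=u)\ge1-8\varepsilon-2/u.$$
It follows that $\mathbb E\sum_vX_v\ge cn/m$.

*Variance.* Change one step $j$. Suppose $v\ne j$ and $X_v=1$ in one of the two configurations. The pair $(X_v,Y_v)$ can change only if an old or new parent of $j$ lies in $T_u^1$, $T_u^2$ or $T_v^2$ in that configuration. These subtrees have at most $2m$ vertices.

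In each tree, a given vertex lies in at most $2m$ fringe subtrees of size at most $2m$. Each relevant $u$ has at most $2m$ children in $T^1$. So $\sum X_v$ and $\sum X_v(Y_v-\alpha)$ change by $O(m^2)$. By the Efron–Stein inequality, both have variance $O(nm^4)$.

Chebyshev's inequality now gives
$$\hat\alpha-\alpha=\frac{O_{\mathbb P}(\sqrt n\,m^2)}{n/m}=O_{\mathbb P}(m^3/\sqrt n).\qquad∎$$

## 7. The limit on alignment: proof of Theorem 3(a)

Constants here depend on $\alpha$. Let $\mathcal F$ be the forest of edges created by aligned steps. Given $T^1$ and $\mathcal F$, the tree $T^2$ is uniform among the increasing trees containing $\mathcal F$.

### A symmetry of the posterior

A *dyadic interval* is a set $(i2^l,(i+1)2^l]\cap\mathbb Z$ with $i,l\ge0$. Let $I_v$ be the largest dyadic interval that contains $v$ and no $T^2$-neighbor of $v$. Dyadic intervals are nested or disjoint, so adjacent vertices have disjoint intervals.

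Reveal $\sigma_1$, $T^1$, $\mathcal F$ and $(I_v)_{v\le n}$ to the observer, who must still guess $\sigma_2$. Let $\Gamma$ be the group of automorphisms $g$ of $\mathcal F$ with $I_{g(v)}=I_v$ for all $v$. This group is determined by the revealed data.

For $g\in\Gamma$ we have $g(v)\in I_v$. So $g$ preserves the order of the endpoints of each edge of $T^2$. Hence $gT^2$ is increasing and contains $\mathcal F$.

The tree $gT^2$ also has the same intervals. The neighbors of $g(v)$ lie outside $I_v$. The next larger dyadic interval contains some neighbor $u$ of $v$. It then contains $I_u$, because $v\notin I_u$, and so it contains $g(u)$.

Thus $(T^2,\sigma_2)\mapsto(gT^2,\sigma_2g^{-1})$ preserves both the conditional law and the observation. Given the revealed data, any estimator therefore matches $v$ correctly with probability at most $1/|\Gamma v|$. Each orbit of $\Gamma$ contributes at most one correct match in expectation.

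### Simple components give few orbits

Let $\bar n=2^{\lceil\log_2n\rceil}$ and $d_v=\log_2(\bar n/|I_v|)\ge1$. The interval $I_v$ is specified by a binary word of length $d_v$. For a vertex set $X$, put $\ell(X)=\sum_{v\in X}d_v$.

The orbit of $v$ is determined by its component $X$ in $\mathcal F$, rooted at $v$ and decorated with the intervals. This object can be written as a word of length at most $3\ell(X)$ in two digits and two parentheses. So components with $\ell(X)\le\frac1{10}\log n$ contain at most $5^{0.3\log n}\le\sqrt n$ orbits in total.

Let $\mathcal C_j$ consist of $j$ and its descendants in $\mathcal F$. The expected number of correct matches in $[M]$ is at most
$$\sqrt n+\sum_{j\le M}\mathbb E\Big[|\mathcal C_j\cap[M]|\ \mathbf 1\{\ell(\mathcal C_j)>\tfrac1{10}\log n\}\Big].\tag{8}$$

### The remaining components

If $\mathcal C_j\cap[i]$ has size $s$, it grows at the next step with probability $\alpha s/i$. The expectation of $s(s+1)\cdots(s+q-1)$ is thus multiplied by $1+\alpha q/i$. For every positive integer $q$ and $M\ge j$, this gives
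$$\mathbb E|\mathcal C_j\cap[M]|^q\le C_q(M/j)^{\alpha q}.\tag{9}$$
In particular, $\mathbb P(v\in\mathcal C_j)\le Cv^{\alpha-1}j^{-\alpha}$ for $v>j$.

Let $\delta_v$ be the minimum of $|v-u|$ over the $T^2$-neighbors $u$ of $v$. Then $|I_v|>\delta_v/2$. With $\theta=\alpha/2$, it follows that $d_v^{2q}\le C_q(n/\delta_v)^\theta$.

Give an edge $\{u,v\}$ of $T^2$ the weight $(n/|u-v|)^\theta$. Given $v\in\mathcal C_j$, the edges from $v$ to its children have expected total weight at most
$$\sum_{u>v}\frac1{u-1}\Big(\frac n{u-v}\Big)^\theta\le C(n/v)^\theta.$$
The edge from $j$ to its parent has expected weight at most $C(n/j)^\theta$. Every edge meeting $\mathcal C_j$ is of one of these two kinds. Therefore
$$\mathbb E\sum_{v\in\mathcal C_j}d_v^{2q}\le C_q\sum_{v=j}^n\mathbb P(v\in\mathcal C_j)(n/v)^\theta\le C_q'(n/j)^\alpha.\tag{10}$$

Hölder's inequality gives $\ell(\mathcal C_j)^q\le|\mathcal C_j|^{q-1/2}\big(\sum_{v\in\mathcal C_j}d_v^{2q}\big)^{1/2}$. By Cauchy–Schwarz, (9) and (10),
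$$\mathbb E\,\ell(\mathcal C_j)^q\le C_q(n/j)^{\alpha q}.$$
Take $q\ge4/\alpha$. Since $(n/j)^\alpha/\log n=(h/j)^\alpha$, Markov's inequality yields
$$\mathbb P\big(\ell(\mathcal C_j)>\tfrac1{10}\log n\big)\le C\min\{1,(h/j)^4\}.$$

By Cauchy–Schwarz and (9), the sum in (8) is at most
$$C\sum_{j\le M}(M/j)^\alpha\min\{1,(h/j)^2\}\le C'M^\alpha h^{1-\alpha},$$
where we used $\alpha<1$. For $M\ge h$ this absorbs the term $\sqrt n$. For $M<h$, the trivial bound $M\le M^\alpha h^{1-\alpha}$ suffices. ∎
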